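\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usetikzlibrary{automata,arrows,positioning}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tail}{\mathit{tail}}
\newcommand{\last}{\mathit{last}}
\newcommand{\blank}{\square}

\title{A Short Undecidability Proof for Resynchronized\\ Uniformization of Automatic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A control language prescribes how a transducer may interleave reading and writing.
L\"oding and Winter proved that one cannot decide whether an automatic relation is uniformized by a subsequential transducer that obeys a given regular control language.
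We give a short, self-contained proof of this theorem, in which the transducer does nothing but copy a suffix of its input.
The proof works for the fixed control language $1^*(12)^+$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A relation between words can be read as a specification that lists the admissible outputs for each input. To uniformize the relation is to choose one admissible output for every input in its domain. We consider specifications that are automatic, that is, recognized by a finite automaton reading both words in lockstep, see \cite{FS93}. The choice has to be made by a subsequential transducer, which reads the input deterministically from left to right and writes the output along the way.

The existence of such a transducer is decidable if it must work synchronously, by the finite-word version of the theorem of \cite{BL69}. It is also decidable if its timing is unrestricted, see \cite[Theorem~18]{CL14}. Other timing constraints can be expressed in the formalism of \cite{FL14}. A run is described by a word over $\{1,2\}$, with a $1$ for each letter read and a $2$ for each letter written, and a regular control language lists the permitted descriptions. \cite{Win18} obtained decidability for the control languages that define only automatic relations (those of finite shiftlag), and left the general case open.

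That case was shown undecidable by \cite[Theorem~14 and Corollary~15]{LW23}, who single it out as the most involved result of their paper. Their reduction forces the transducer to compute successor configurations of a Turing machine through a sliding window of four letters. Since configurations grow, the control language $1222211(1(2+22))^*12$ has to allow both one and two output letters per step. Length and parity conditions in the relation then prevent misuse of this freedom, and their correctness is established by a case analysis.

Our contribution is a simpler proof of this theorem. We let the relation check the steps of the machine, and ask the transducer only to drop the first configuration and copy the rest. For this the control language $1^*(12)^+$ suffices. It leaves no freedom in the output length once writing has begun, so a single test on the last output letter determines the transducer's behavior. The window function, the parity conditions, and the case analysis all disappear. The only result we assume is the undecidability of the halting problem.

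The ingredients have precedents. Forcing a transducer by testing its latest output whenever an end marker arrives is an idea of \cite{LW23}. A reduction whose candidate uniformizer merely copies was used for rational relations by \cite[Theorem~17]{CL14}. Checking a computation synchronously against its own suffix is how \cite{BFL13} prove that one cannot decide whether an automatic relation intersects the suffix relation. Lemma~\ref{lem:halting} below is their argument, given in full for Turing machines instead of linear bounded automata. What we add is the observation that the required suffix can be enforced through a control language (Lemma~\ref{lem:forcing}).

Section~\ref{sec:prelims} fixes the notation, and Section~\ref{sec:unif} contains the theorem and its proof.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Words, relations, and uniformizations.}
We write $\varepsilon$ for the empty word and $\last(w)$ for the last letter of a word $w$, with $\last(\varepsilon)=\varepsilon$. Let $\Sigma$ and $\Gamma$ be finite alphabets. The \emph{domain} of a relation $R\subseteq\Sigma^*\times\Gamma^*$ is its projection to $\Sigma^*$. A \emph{uniformization} of $R$ is a function with the same domain whose graph is contained in $R$.

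\paragraph{Automatic relations.}
The \emph{convolution} $u\otimes v$ is the word of letter pairs obtained by writing $u$ above $v$ and padding the shorter word on the right with a new symbol $\bot$. A relation $R$ is \emph{automatic} if $\{u\otimes v\mid (u,v)\in R\}$ is regular, and it is given by a finite automaton for this language. Like regular languages, automatic relations are effectively closed under Boolean operations. They are also effectively closed under appending a new letter $\#$ to both components: the automaton treats $\#$ as $\bot$ and skips the last position.

\paragraph{Transducers and control languages.}
A \emph{subsequential transducer} is a deterministic, possibly partial, finite automaton over $\Sigma$ in which every transition and every final state carries an output word from $\Gamma^*$. Suppose it accepts $a_1\cdots a_n$, the transitions of the run carry $z_1,\dots,z_n$, and the state reached carries $z$. Then it maps $a_1\cdots a_n$ to $z_1\cdots z_nz$, and the \emph{control word} of the run is
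\[
  1\,2^{|z_1|}\;1\,2^{|z_2|}\cdots 1\,2^{|z_n|}\;2^{|z|}.
\]
For a \emph{control language} $L\subseteq\{1,2\}^*$, the transducer is \emph{$L$-controlled} if the control words of all its accepting runs are in $L$. If $\Sigma$ and $\Gamma$ are disjoint, which can be arranged by renaming, one can also record the letters themselves. For a \emph{synchronization language} $T\subseteq(\Sigma\cup\Gamma)^*$, the transducer is \emph{$T$-controlled} if $a_1z_1\cdots a_nz_nz\in T$ for all its accepting runs.

\paragraph{Turing machines.}
Let $M$ be a deterministic Turing machine with a right-infinite tape, state set $Q$, tape alphabet $\Theta$ disjoint from $Q$, blank $\blank\in\Theta$, and transition function $\delta$. As usual, we assume that $M$ starts on the first cell in state $q_0$, moves its head in every step, never falls off the left end, and halts exactly when it enters a state $q_h\neq q_0$.

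Let $C=Q\cup\Theta$. A word $xqy$ with $x,y\in\Theta^*$ and $q\in Q$ stands for the configuration with state $q$, head on cell $|x|+1$, and tape content $xy$ followed by blanks. For $c,d\in C^*$ we write $c\vdash d$ if $d$ results from $c$ by one application of one of the length-preserving rules
\[
  qa\to bp \ \text{ if } \delta(q,a)=(p,b,\mathrm{right}),
  \qquad
  eqa\to peb \ \text{ if } \delta(q,a)=(p,b,\mathrm{left}),\ e\in\Theta .
\]
Starting from $q_0\blank^n$, these rules follow the computation on the empty input, and they get stuck if the head leaves the first $n$ cells. A halting computation visits only finitely many cells. Hence $M$ halts on the empty input iff there is a sequence
\begin{equation}\label{eq:halt}
  c_0\vdash c_1\vdash\cdots\vdash c_m
  \quad\text{with } m\geq 1,\ c_0\in q_0\blank^*,\text{ and } c_m\in C^*q_hC^*.
\end{equation}

\section{Uniformization with a fixed control language}\label{sec:unif}

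From now on, let $L=1^*(12)^+$. An $L$-controlled transducer may stay silent for a while, but must then write exactly one letter per letter read. It writes exactly one letter after reading the last input letter, counting the final output.

\begin{theorem}\label{thm:main}
The problem whether a given automatic relation is uniformized by some $L$-controlled subsequential transducer is undecidable. In particular, the problem is undecidable when a regular control language is part of the input.
\end{theorem}

\subsection{Overview of the reduction}\label{sec:overview}

Fix a Turing machine $M$ as above and two new letters $\$$ and $\#$, and let $A=C\cup\{\$\}$. The input and the output alphabet are both (copies of) $A\cup\{\#\}$. For $u\in A^*$, let $\tail(u)$ be the part of $u$ after its first $\$$, and let $\tail(u)=\varepsilon$ if $u$ contains no $\$$. The transducer $\mathcal T_0$ in Figure~\ref{fig:tail} has domain $A^*\#$, maps $u\#$ to $\tail(u)\#$, and is $L$-controlled.

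\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth,auto,initial text=,node distance=3cm]
  \tikzset{every state/.style={minimum size=6mm}}
  \node[state,initial] (0) {};
  \node[state,right=of 0] (1) {};
  \node[state,accepting,right=of 1] (2) {};
  \draw[->] (0) edge[loop above] node {$a|\varepsilon$, $a\in C$} (0);
  \draw[->] (0) edge node {$\$|\varepsilon$} (1);
  \draw[->] (1) edge[loop above] node {$a|a$, $a\in A$} (1);
  \draw[->] (1) edge node {$\#|\#$} (2);
  \draw[->] (0) edge[bend right=18] node[swap] {$\#|\#$} (2);
\end{tikzpicture}
\caption{The transducer $\mathcal T_0$. Its final output is empty.}
\label{fig:tail}
\end{figure}

\begin{example}\label{ex:shift}
Suppose $M$ has the rules $q_0\blank\to ap$ and $p\blank\to bq_h$. If $u$ lists the halting computation, then $u$ and $\tail(u)$ line up as follows:
\[
\begin{array}{r|cccc|cccc|cccc}
  u        & q_0 & \blank & \blank & \$ & a & p & \blank & \$ & a & b & q_h & \$ \\
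  \tail(u) & a   & p      & \blank & \$ & a & b & q_h    & \$ &   &   &     &
\end{array}
\]
Each configuration stands directly above the next one, so a finite automaton that reads the columns can check every step.
\end{example}

We construct a relation that forbids all pairs passing this check, and whose only possible $L$-controlled uniformization is the function computed by $\mathcal T_0$.

\subsection{Undecidability}\label{sec:undec}

Let $H\subseteq A^*\times A^*$ consist of the pairs
\[
  (\,c_0\$c_1\$\cdots c_m\$\,,\ \ d_1\$\cdots d_m\$\,)
\]
with $m\geq1$, $c_0\in q_0\blank^*$, $c_m\in C^*q_hC^*$, and $c_{i-1}\vdash d_i$ for $1\leq i\leq m$.

\begin{lemma}\label{lem:halting}
The relation $H$ is automatic, and $M$ halts on the empty input iff $(u,\tail(u))\in H$ for some $u\in A^*$.
\end{lemma}

\begin{proof}
As $\vdash$ preserves length, the block $d_i\$$ lies exactly below $c_{i-1}\$$ in the convolution. A finite automaton verifies that in each such pair of blocks the two words agree except for one application of a rule. The conditions on $c_0$ and $c_m$ are regular.

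For a pair $(u,v)\in H$ written as above, $\tail(u)=c_1\$\cdots c_m\$$. So $v=\tail(u)$ iff $d_i=c_i$ for all $i$. Thus the pairs $(u,\tail(u))$ in $H$ correspond exactly to the sequences~\eqref{eq:halt}.
\end{proof}

The relation for the reduction is
\[
  R=\{\,(u\#,v\#)\mid u,v\in A^*,\ \ \last(v)=\last(\tail(u)),\ \ (u,v)\notin H\,\}.
\]
The condition on last letters can be checked by a finite automaton, because
\begin{equation}\label{eq:last}
  \last(\tail(a_1\cdots a_i))=
  \begin{cases}
    a_i & \text{if $\$$ occurs in } a_1\cdots a_{i-1},\\
    \varepsilon & \text{otherwise.}
  \end{cases}
\end{equation}
Hence $R$ is automatic, and an automaton for it can be computed from $M$. The domain of $R$ is all of $A^*\#$. Indeed, for any $u$ we can take $v=\last(\tail(u))$, which has length at most one and is therefore too short to be the second component of a pair in $H$.

\begin{lemma}\label{lem:forcing}
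An $L$-controlled subsequential transducer that uniformizes $R$ maps $u\#$ to $\tail(u)\#$ for every $u\in A^*$.
\end{lemma}

\begin{proof}
Let $u=a_1\cdots a_n$. The transducer accepts $u\#$; let $z_i$ be the word it writes on reading $a_i$. Since the control word is in $L$, the sequence $z_1,\dots,z_n$ consists of empty words followed by single letters. Thus $z_i=\last(z_1\cdots z_i)$ for $1\leq i\leq n$.

For $0\leq i\leq n$, the transducer also accepts $a_1\cdots a_i\#$. On this input it first writes $z_1\cdots z_i$, by determinism, and then exactly one more letter, by the choice of $L$. By the definition of $R$, this letter is $\#$, and for $i\geq 1$ we have
\[
  z_i=\last(z_1\cdots z_i)=\last(\tail(a_1\cdots a_i)).
\]
By~\eqref{eq:last}, the transducer writes nothing up to and including the first $\$$, and copies every later letter of $u$. So its output on $u\#$ is $z_1\cdots z_n\#=\tail(u)\#$.
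\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:forcing}, some $L$-controlled subsequential transducer uniformizes $R$ iff $\mathcal T_0$ does. The domain of $\mathcal T_0$ is that of $R$, and its outputs satisfy the condition on last letters. So $\mathcal T_0$ uniformizes $R$ iff $(u,\tail(u))\notin H$ for all $u\in A^*$. By Lemma~\ref{lem:halting}, this holds iff $M$ does not halt on the empty input.
\end{proof}

The version for synchronization languages follows at once.

\begin{corollary}\label{cor:sync}
Given an automatic relation and a regular synchronization language $T$, one cannot decide whether some $T$-controlled subsequential transducer uniformizes the relation. This holds already for $T=\Sigma^*(\Sigma\Gamma)^+$.
\end{corollary}

\begin{proof}
For this $T$, a transducer is $T$-controlled iff it is $L$-controlled.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

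We have reproved the undecidability theorem of \cite{LW23} using a three-state transducer that skips a prefix and copies the remainder. The argument shows that one waiting phase of unbounded length, followed by lockstep operation, is enough for undecidability. Lemma~\ref{lem:forcing} uses determinism but not the finiteness of the state set, so the theorem also holds if transducers may have infinitely many states.

For a fixed control language, the problem is decidable when the language has finite shiftlag \citep{Win18} and when it is all of $\{1,2\}^*$ \citep{CL14}, but undecidable for $1^*(12)^+$. It would be interesting to characterize the regular control languages for which it is decidable.

\end{document}
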